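\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Pcore}{\mathcal{P}}
\newcommand{\Pball}{\mathcal{P}_{\mathrm{ball}}}
\newcommand{\Peps}{\mathcal{P}_{\varepsilon}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Almost Optimal Deterministic Rendezvous\\ in Labeled Trees and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{rendezvous} problem, two identical mobile agents wake up at arbitrary times in an unknown graph and must get to the same node in the same round. We study deterministic rendezvous when the nodes have distinct labels. On the line the optimal time is $\Theta(D\log^*\ell)$, where $D$ is the initial distance and $\ell$ is the smaller starting label. Miller and Pelc asked for the optimal time in arbitrary trees and graphs. We show that it is $\Theta(e(D)\log^*\ell)$, up to an additive term independent of the labels, where $e(r)$ is the number of edges in the larger of the two balls of radius $r$ around the starting nodes. First, we give an algorithm that works in every graph of finite degrees, needs no initial knowledge, and takes time $O(e(D)\log^*\ell+e(D)^2\log e(D))$. Second, for every initial distance and every order of magnitude of $e(D)$, we prove the lower bound $\Omega(e(D)\log^*\ell)$ for large labels. It holds in a tree known to the agents, with simultaneous start. Third, we show that a slightly larger ball makes the additive term almost linear: for any constant $\varepsilon>0$, the agents can meet in time $O(m(\log^*\ell+\log m))$, where $m=e(\lfloor(1+\varepsilon)D\rfloor)$. Outside a ball that they can afford to explore, our agents break symmetry only by repeating short sequences of ports. The main step is to show that sequences of linear total length are enough.
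\end{abstract}

\section{Introduction}

\subsection{Background}

Two mobile agents that want to meet in an unknown network face two obstacles. They have to search, because neither knows where the other is. They also have to break symmetry, because agents that make the same moves may stay apart forever. If the nodes have distinct labels and the network is finite, both obstacles can be overcome by exploring all of it and going to the smallest label. This is wasteful for agents that start close to each other, and impossible in an infinite network.

Miller and Pelc \cite{MP} therefore asked for algorithms whose time depends only on local parameters. On the infinite line they found that symmetry breaking multiplies the search time by the iterated logarithm of a starting label. They left open the optimal time on the line when the initial distance is unknown, and the same question for arbitrary trees and graphs. Bourreau, Narayanan and Nolin \cite{BNN} settled the line. This paper is about trees and graphs.

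\subsection{Model and problem description}

Let $G$ be a simple connected graph, finite or infinite, in which all degrees are finite. Nodes have distinct positive integer labels, and we identify a node with its label. The ports at a node of degree $d$ are numbered $0,\dots,d-1$ in an arbitrary way. An agent sees the label and the degree of its current node, and the port by which it entered.

Two agents execute the same deterministic algorithm in synchronous rounds. They start at different nodes $u$ and $v$, called their \emph{homes}. In a round an agent traverses one edge or stays. An adversary chooses the wakeup rounds, and the clock of an agent starts at its wakeup. A sleeping agent is at home and can be met there. The agents meet when they are at the same node in the same round; crossing inside an edge goes unnoticed. Time is counted from the earlier wakeup. As in \cite{MP}, memory and local computation are unrestricted. In our algorithms the agents initially know nothing about the graph, the labels or each other.

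Let $D$ be the distance between $u$ and $v$, and let $\ell$ be the smaller of their labels. The \emph{ball} $G_x(r)$ consists of the nodes at distance at most $r$ from $x$, and of the edges that have an endpoint at distance less than $r$ from $x$. We write $|G_x(r)|$ for its number of edges, and put
\[
e(r)=\max\{|G_u(r)|,|G_v(r)|\}.
\]
Note that $e(D)\ge D$. Even finding a sleeping agent takes time $\Omega(e(D))$ in the worst case \cite{BDLP}. Logarithms are to base 2. We put $\log^*n=1$ for $n\le2$, and $\log^*n=1+\log^*(\log n)$ otherwise.

\subsection{Our results}

We start with an algorithm that solves rendezvous in every graph in time
\[
O\bigl(e(D)\log^*\ell+e(D)^2\log e(D)\bigr)
\]
(Theorem~\ref{thm:ball}). We then prove that the first term is optimal. For all positive integers $w$ and $D$ there is a tree with $e(D)=2wD$ in which every algorithm needs
\[
\Omega\bigl(e(D)\,(\log^*L-\log^*e(D)-O(1))\bigr)
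\]
rounds for some labeling with starting labels at most $L$ (Theorem~\ref{thm:lower}). The case $w=1$ is the line, for which the bound $\Omega(D\log^*L)$ was proved in \cite{MP}.

Together these results answer the question of Miller and Pelc up to an additive term independent of the labels. Fix any $D$ and any $E\ge2D$, and consider the instances with initial distance $D$, with $e(D)\le E$, and with starting labels at most $L$. For all sufficiently large $L$, the optimal worst-case time is $\Theta(E\log^*L)$, with absolute constants, both for trees and for arbitrary graphs.

The first term of the upper bound dominates only for enormous labels. Our second algorithm is almost linear for all labels. For any constant $0<\varepsilon\le1$ it takes time
\[
O\bigl(m(\log^*\ell+\log m)\bigr),\qquad m=e(\lfloor(1+\varepsilon)D\rfloor)
\]
(Theorem~\ref{thm:eps}). For example, in a grid of fixed dimension $d$, with arbitrary labels and ports, the time is $O(D^d(\log^*\ell+\log D))$, while search alone needs $\Omega(D^d)$. The term $m\log^*\ell$ cannot be improved in general, since $m=\Theta(e(D))$ in our lower bound when $w=1$ or $D<1/\varepsilon$. We do not prove that either additive term is necessary. On the line no additive term is needed \cite{BNN}.

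The direct way to use the methods of \cite{MP,BNN} in a general graph is to simulate a distributed colouring algorithm. This requires exploring a ball of radius about $D\log^*\ell$, whose size is not bounded by any function of $e(D)$. We colour lines instead. Repeating a sequence of ports traces a line in the graph, and an agent can 3-colour this line by walking along it. If the sequence leads from $u$ to $v$, the homes get different colours. Trying one sequence for each possible position of the other agent may cost $e(D)\cdot D\log^*\ell$ moves, which can be quadratic in $e(D)$.

Two ideas make the cost linear. The first is a thinning procedure, which rules out all but an $O(1/s)$ share of the possible positions, measured against the number of nearby edges. It uses only balls of radius $O(s)$ and a few repeated sequences. The second is that a sequence leading from one possible position to another always rules out one of the two, so it is enough to try sequences between close positions. For the lower bound, we show that an agent must walk far in a constant fraction of all directions, even though it chooses the directions adaptively.

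\subsection{Related work}

Deterministic rendezvous is surveyed in \cite{Pe}. Most of the literature considers labeled agents in graphs without node labels, either finite \cite{DFKP,TZ,Pa} or infinite \cite{BP1,BP2}. In that model the time is at least logarithmic in the labels. For graphs with $n$ nodes and short labels, Pattanayak \cite{Pa} showed that it is of order $n^4$, up to a logarithmic factor. For agents at adjacent nodes of a graph with node labels, randomized algorithms and a deterministic lower bound linear in the degree appear in \cite{EKI}.

The closest papers are \cite{MP} and \cite{BNN}. In \cite{MP}, where $\ell$ denotes the larger starting label, the time on the line is shown to be $\Theta(D\log^*\ell)$ for known $D$ and $O(D^2(\log^*\ell)^3)$ for unknown $D$. The latter bound is improved to $O(D\log^*\ell)$ in \cite{BNN}, where $\ell$ may even be the smallest label within distance $O(D)$ of the agents. Both papers treat lines and cycles only. For a stationary target, Duncan, Kobourov and Kumar \cite{DKK} obtained search time $O(e((1+\varepsilon)D))$, and Bouchard, Dieudonn\'e, Labourel and Pelc \cite{BDLP} obtained $O(e(D)\log D)$.

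Several ingredients of our proofs come from earlier work. Colouring along a sequence of ports extends the sublines of \cite{MP} and the partition of edges by port numbers used by Even, Medina and Ron \cite{EMR}. Landmarks taken from ruling sets were used for rendezvous in \cite{BNN}. Our separate treatment of periodic and aperiodic places follows the string synchronizing sets of Kempa and Kociumaka \cite{KK}. Deleting the last edge of every short cycle is a standard device, cf.\ \cite{DMPRS}. The lower bound uses the speedup argument of Balliu, Hirvonen, Olivetti and Suomela \cite{BHOS} for weak colouring, which we repeat in order to track the dependence on the degree. Labelings of the two sides of a tree edge are also glued together in the determinacy method of Marks \cite{Ma}.

\subsection{Roadmap}

Section~\ref{sec:tools} collects our tools and states the thinning result. Section~\ref{sec:frame} deals with the delay and the unknown parameters. Section~\ref{sec:ball} contains the upper and lower bounds in terms of $e(D)$, and Section~\ref{sec:eps} contains the almost linear algorithm. The thinning result is proved in Section~\ref{sec:thin}. Section~\ref{sec:concl} lists open problems.

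\section{Tools}\label{sec:tools}

Throughout this section, $M\ge2$ and $k\ge1$ are integers. The \emph{$M$-map} of a node $x$ is the largest ball $G_x(r)$ with at most $M$ edges. Its \emph{radius} $R$ is the largest distance from $x$ to one of its nodes. Thus $R\le M$, and the map is either $G_x(R)$ or all of $G$. A \emph{tour} of the map is a depth-first traversal of a breadth-first spanning tree rooted at $x$. It is a closed walk of length at most $2M$.

\begin{proposition}[\cite{BDLP}]\label{prop:hunt}
There is a deterministic algorithm by which an agent starting at a node $x$ of an unknown labeled graph visits each node $y$ within $O(|G_x(d)|\log(d+1))$ moves, where $d$ is the distance from $x$ to $y$.
\end{proposition}

The statement in \cite{BDLP} assumes $d>1$. The case $d=1$ is covered by first visiting all neighbours of $x$.

\begin{lemma}\label{lem:map}
In $O(M\log M)$ rounds, an agent at $x$ can visit all nodes of the $M$-map of $x$, learn this map, and return to $x$.
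\end{lemma}

\begin{proof}
Subdivide every edge by a midpoint, and give the nodes of the new graph distinct labels computed from the old ones. Port 0 at a midpoint leads to the smaller endpoint. A move in the new graph can be simulated by $O(1)$ moves in $G$, in such a way that visiting a midpoint includes traversing its edge. The midpoint of an edge of the map is at some distance $d\le2M$ from $x$, and the ball of radius $d$ in the new graph has at most $2M$ edges. Hence $O(M\log M)$ moves of the algorithm of Proposition~\ref{prop:hunt} traverse all edges of the map. The agent makes this many moves and retraces them.

Knowing $G_x(r)$ and the degrees of its nodes, the agent can tell whether it has traversed all edges of $G_x(r+1)$. If it has, it counts them. If it has not, there are more than $M$ of them. So it can identify the map.
\end{proof}

Next we recall two facts about the $\mathcal{LOCAL}$ model. In this model, the output of a node after $r$ rounds is a function of its labeled neighbourhood of radius $r$. The second fact is standard, and is also used in \cite{BNN}.

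\begin{proposition}\label{prop:local}
Let $H$ be a graph of maximum degree at most 2 with distinct labels $x$, all satisfying $\log^*x\le k$. Given $k$, the following can be computed deterministically in the $\mathcal{LOCAL}$ model:
\begin{enumerate}
\item[(a)] a proper colouring of $H$ with colours $0,1,2$, in $O(k)$ rounds;
\item[(b)] for any power of two $t$, a set $Z$ whose nodes are at pairwise distance at least $t$, and such that every node is at distance less than $2t$ from $Z$, in $O(tk)$ rounds.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is classical \cite{CV,Li}, and gives a maximal independent set in $O(1)$ further rounds. For (b), let $Z_0$ consist of all nodes. Join two nodes of $Z_{j-1}$ if their distance in $H$ is less than $2^j$, and let $Z_j$ be a maximal independent set of this graph. The graph has maximum degree at most 2, because the nodes of $Z_{j-1}$ are at pairwise distance at least $2^{j-1}$. So step $j$ takes $O(2^jk)$ rounds, and it increases the distance of any node to the set by less than $2^j$. Take $Z=Z_{\log t}$.
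\end{proof}

Call a node $x$ of $G$ \emph{small} if $\log^*x\le k$ and its degree is at most $M$. The \emph{letter} of an edge traversed from $x$ to $y$ consists of its port at $x$, its port at $y$, and a bit saying whether $x$ is small. The \emph{word} of a walk is its sequence of letters, and $|g|$ is the length of a word $g$. We write $xg$ for the end of the walk from $x$ with word $g$, if this walk exists.

A word determines a walk from either end, so the partial map $x\mapsto xg$ is injective. Let $H_g$ be the graph on the small nodes in which $x$ is adjacent to $xg$ whenever these are two distinct small nodes. Its maximum degree is at most 2. We denote by $c_g$ and $Z_{g,t}$ the colouring and the set given for $H_g$ by Proposition~\ref{prop:local}. By trying to follow $g$ repeatedly, forwards and backwards, an agent can explore $H_g$.

\begin{fact}\label{fact:word}
An agent at a small node $x$ can learn the neighbourhood of radius $r$ of $x$ in $H_g$, and return to $x$, in $O(r|g|)$ rounds. In particular, it can compute $c_g(x)$ in $O(k|g|)$ rounds.
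\end{fact}

Let $\W$ be the set of words of length at most $M$ in which all port numbers are less than $M$. Unlike labels, these words can be hashed using only $O(\log M)$ bits. The next lemma follows from the sampling argument of Newman \cite{Ne}. Part (a) is a weak form of min-wise independence \cite{BCFM}.

Put $J=\lceil\log(2M)\rceil$. A tuple $(h_1,\dots,h_J)$ of functions on $\W$ \emph{separates} a set $X\subseteq\W$ if for every $g\in X$ there is a $j$ such that $h_j(g)\ne h_j(g')$ for all other $g'\in X$.

\begin{lemma}\label{lem:lists}
The following lists, each of length $M^{O(1)}$, can be computed.
\begin{enumerate}
\item[(a)] Given $M$, a list of linear orders on $\W$ such that, whenever $g\in X\subseteq\W$ and $|X|\le M$, the word $g$ is the first element of $X$ in at most a $2/|X|$ fraction of the orders.
\item[(b)] Given $M$ and $1\le K\le M$, a list of $J$-tuples of functions $\W\to\{1,\dots,2K\}$ such that every $X\subseteq\W$ with $|X|\le K$ is separated by some tuple of the list.
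\end{enumerate}
\end{lemma}

\begin{proof}
Choose $n$ entries independently and uniformly. In (a), a fixed pair $(g,X)$ violates the condition with probability at most $\exp(-n/(3M))$, by the Chernoff bound. In (b), one tuple fails to separate $X$ with probability at most $K2^{-J}\le1/2$, so all of them fail with probability at most $2^{-n}$. There are $2^{M^{O(1)}}$ pairs $(g,X)$. Hence suitable lists exist for some $n=M^{O(1)}$, and the first ones can be found by exhaustive search.
\end{proof}

We call the orders in list (a) \emph{seeds}. Our last tool is the thinning result, proved in Section~\ref{sec:thin}. Let $s\ge1$ be an integer such that $G$ has more than $20s$ nodes. For every seed $\pi$ and every small node $x$ with $|G_x(20s)|\le M$, we define there an integer $o_{s,\pi}(x)$ of absolute value less than $4s$, called the \emph{offset} of $x$. It depends only on $G,M,k,s,\pi$ and $x$, and not on the agent that computes it.

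\begin{proposition}\label{prop:thin}
Suppose that an agent is at home and knows its $M$-map, whose radius is at least $20s$. Let $A$ be a set of small nodes such that all balls $G_x(20s)$, $x\in A$, lie in the map. Let $E$ be the number of edges in the union of these balls.
\begin{enumerate}
\item[(a)] In $O(M+k\min\{E,s|A|\})$ rounds, the agent can learn $o_{s,\pi}(x)$ for all $x\in A$ and all seeds $\pi$, and return home.
\item[(b)] For some seed $\pi$, each integer is the offset of at most $36E/s$ nodes of $A$.
\end{enumerate}
\end{proposition}

\section{Arbitrary delay and unknown parameters}\label{sec:frame}

In this section we reduce rendezvous to the case where the agents share the parameters $M$ and $k$, and start almost simultaneously.

A \emph{core procedure} $\Pcore(M,k)$ is executed by an agent that is at home, knows its $M$-map, and has a small home. In every graph it must end at home within $\Phi(M,k)$ rounds. Here $\Phi$ is a computable integer function, nondecreasing in both arguments, with $\Phi(M,k)\ge M(k+\log M)$. For given $G,u,v$, we say that $\Pcore$ \emph{succeeds from $m$} if the agents meet whenever both execute $\Pcore(M,k)$, with the same $k$ and the same $M\ge m$, starting less than $6D$ rounds apart.

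A \emph{block of size $b$} lasts $14b$ rounds. In a \emph{waiting} block the agent stays at home. In a \emph{searching} block it waits $6b$ rounds, makes a closed walk of length at most $2b$, and waits until the end of the block.

\begin{fact}\label{fact:block}
Suppose that the agents start blocks of the same size $b\ge D$ less than $6D$ rounds apart. If one agent waits and the walk of the other visits its home, then they meet.
\end{fact}

To \emph{announce} a binary string, an agent spends one block of size $M$ on each bit. It waits if the bit is 0, and searches by a tour of its $M$-map if the bit is 1. In our core procedures, each announced string and the time before it are padded to lengths that depend only on $M$ and $k$. By Fact~\ref{fact:block}, if $M\ge e(D)$ and the strings differ, then the agents meet. So, when proving success, we may assume that both agents announce the same strings.

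\subsection{Algorithm description}

Let $k$ be the least power of two that is at least $\log^*$ of the agent's home. Let $Q$ be a sufficiently large constant power of two. The agent executes phases $i=1,2,\dots$. In phase $i$ it puts $N=Q^i$ and $B=N\log N$, and lets $M$ be the largest integer $M\ge2$ with $\Phi(M,k)\le B$. Then $M\le N$ and $M\le B/k$. If there is no such $M$, the agent stays at home during Stages 3 and 4.

\medskip\noindent\textbf{Stage 1: Exploration.} Learn the $N$-map by Lemma~\ref{lem:map}, using exactly $c_1B$ rounds for a suitable constant $c_1$. Let $\tau$ be the value of the agent's clock at the end of this stage.

\medskip\noindent\textbf{Stage 2: Testing the delay.} For each power of two $t\le\tau$, in increasing order, do the following. Take the tour of the $N$-map, restricted to the nodes at distance at most $t$ from home. Cut it into $\lceil2N/t\rceil$ pieces of length at most $t$, some possibly empty. Spend a period of $9t$ rounds on each piece: go to its beginning, follow it, return home, and wait. All moves fit in the first $3t$ rounds of the period.

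\medskip\noindent\textbf{Stage 3: Comparing $k$.} For $j=0,\dots,\lfloor\log B\rfloor$, execute a block of size $\lfloor B/2^j\rfloor$. Search by a tour of the $M$-map if $2^j=k$, and wait otherwise.

\medskip\noindent\textbf{Stage 4: Core procedure.} If the home is small, execute $\Pcore(M,k)$. Wait until the stage has lasted $B$ rounds.

\subsection{Algorithm analysis}

\begin{lemma}\label{lem:frame}
If $m\ge\max\{2,e(D)\}$ and $\Pcore$ succeeds from $m$, then the agents meet in time $O(\Phi(m,2\log^*\ell))$, for any delay between their wakeups.
\end{lemma}

\begin{proof}
The lengths of all stages, periods and blocks above are the same for both agents. Stage 2 lasts at most $18N(1+\log\tau)+18\tau$ rounds. This is $O(B+\tau)$, because $\log\tau\le\log N+\tau/N$. Let $B_i$ be the value of $B$ in phase $i$, and let $T_i$ be the clock value at the end of this phase. Then $T_i\le c_2(T_{i-1}+B_i)$, with a constant $c_2$ independent of $Q$. For $Q\ge2c_2$, induction gives $T_i\le2c_2B_i$.

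Let $k\le2\log^*\ell$ be the smaller of the values of the two agents, and consider the first phase with $B\ge\Phi(m,k)$. Since $B_{i+1}\le2QB_i$, this phase ends at clock value $O(\Phi(m,k))$. An agent with value $k$ has $M\ge m$ in it. Hence $N\ge e(D)$, and the $N$-map of each agent contains the other home. Let $\theta$ be the delay. There are three cases.

If $\theta\ge\tau$, the early agent finds the sleeping one in Stage 1.

If $6D\le\theta<\tau$, take the power of two $t$ with $3t\le\theta<6t$. Then $D<t\le\tau$. In one of the periods for $t$, the late agent visits the other home during the first $3t$ rounds. At that moment the early agent has spent between $3t$ and $9t$ rounds in the same period, so it is at home.

Finally, let $\theta<6D$. If the agents have different values of $k$, they meet in block $\log k$ of Stage 3, by Fact~\ref{fact:block}. Otherwise they have the same $k$ and the same $M\ge m$. Both homes are small, because their degrees are at most $e(D)$. So the agents meet in Stage 4.

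In the last two cases $\theta=O(\Phi(m,k))$, so the bound also holds when time is counted from the earlier wakeup.
\end{proof}

\section{Bounds in terms of the ball of radius $D$}\label{sec:ball}

\subsection{Upper bound}

We design a core procedure $\Pball$ in which an agent collects a record that distinguishes its home from every other small node of its map, and then announces this record. Thinning disposes of most nodes far from the boundary of the map. The remaining nodes are eliminated one at a time.

\subsubsection{Algorithm description}

We describe the procedure for the agent with home $u$. Let $R$ be the radius of its $M$-map, and let $\mathcal T$ be a breadth-first spanning tree of the map, rooted at $u$. The \emph{height} $\hgt(x)$ of a node of the map is $R$ minus its distance from $u$. The record initially contains $R$.

\medskip\noindent\textbf{Step 1: Thinning.} For each power of two $s$ with $40s\le R$, let $A_s$ be the set of small nodes of the map with $40s\le\hgt(x)<80s$. Apply Proposition~\ref{prop:thin}(a) to $A_s$, and separately to $\{u\}$. Choose a seed $\pi_s$ that satisfies part (b) for $A_s$. Record $\pi_s$ and $o_{s,\pi_s}(u)$.

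The set $C$ of \emph{candidates} consists of the small nodes of the map of height less than 40 and, for each $s$, of the nodes $x\in A_s$ with $o_{s,\pi_s}(x)=o_{s,\pi_s}(u)$. Note that $u\in C$.

\medskip\noindent\textbf{Step 2: Elimination.} Repeat the following while $|C|\ge2$. Choose two candidates $x\ne y$ at the least distance in $\mathcal T$, and let $g$ be the word of the path from $x$ to $y$ in $\mathcal T$. Visit $x$, $y$ and $u$, and compute their colours under $c_g$. Since $x$ and $y$ are adjacent in $H_g$, at least one of them has a colour different from $c_g(u)$. Remove one such node from $C$, and record the pair $(g,c_g(u))$. The node $u$ is never removed.

\medskip\noindent\textbf{Step 3: Announcement.} Announce the record.

\subsubsection{Algorithm analysis}

\begin{lemma}\label{lem:heights}
Step 1 takes $O(Mk+M\log M)$ rounds, and at its end $\sum_{x\in C}\hgt(x)=O(M)$.
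\end{lemma}

\begin{proof}
Let $E_s$ be the number of edges in the union of the balls $G_x(20s)$, $x\in A_s$. These balls lie in the map, and each of their edges has an endpoint of height strictly between $20s$ and $100s$. A given height lies in this range for at most three powers of two $s$. Hence $\sum_sE_s\le6M$. The time is $\sum_sO(M+kE_s+ks)=O(M\log M+Mk)$. The sum of the heights is at most $40(M+1)+\sum_s80s\cdot36E_s/s=O(M)$.
\end{proof}

\begin{lemma}\label{lem:length}
The words used in Step 2 have total length $O(M)$.
\end{lemma}

\begin{proof}
For a removed node $x$, let $\delta(x)$ be the length of the word used to remove it. By Lemma~\ref{lem:heights}, the nodes with $\delta(x)\le\max\{3,\hgt(x)\}$ contribute $O(M)$ in total. Divide the other removed nodes into groups $C_t$, for $t=4,8,16,\dots$, according to the condition $t\le\delta(x)<2t$. Every node of $C_t$ has height less than $2t$.

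Just before a node of $C_t$ is removed, all candidates are at pairwise distance at least $t$ in $\mathcal T$. So the nodes of $C_t\cup\{u\}$ are at pairwise distance at least $t$ in $\mathcal T$. Assign to each $x\in C_t$ its $t/4$ ancestors whose distance from $x$ lies in $[t/4,t/2)$. Different nodes of $C_t$ get disjoint sets. The assigned nodes have heights in $[t/4,5t/2)$, and a given height lies in this range for at most four values of $t$. Therefore $\sum_t|C_t|\,t/4\le4(M+1)$, and the groups contribute at most $\sum_t2t|C_t|\le32(M+1)$.
\end{proof}

\begin{theorem}\label{thm:ball}
There is a deterministic algorithm that solves rendezvous in every labeled graph, with no initial knowledge and for any delay, in time $O(e(D)\log^*\ell+e(D)^2\log e(D))$.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:word} and Lemma~\ref{lem:length}, the colours in Step 2 are computed in $O(Mk)$ rounds. Travelling between the candidates takes $O(M^2)$ rounds. All ports in the recorded words are less than $M$, because the ends of each path are small and its inner nodes have all their edges in the map. So the record has $O(M\log M)$ bits, when seeds are given by their indices. We can therefore take $\Phi(M,k)=\Theta(Mk+M^2\log M)$.

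Let $M\ge e(D)$, and suppose that the two agents announce the same record. Consider the execution at $u$. The node $v$ is a small node of the map. If $v\in A_s$ for some $s$, then $o_{s,\pi_s}(v)=o_{s,\pi_s}(u)$, because the records agree. So $v$ is a candidate in any case. It is removed in Step 2, using a word $g$ with $c_g(v)\ne c_g(u)$. But the pair $(g,c_g(u))$ also occurs in the record of the other agent, which means that $c_g(v)=c_g(u)$. This contradiction shows that $\Pball$ succeeds from $\max\{2,e(D)\}$. Apply Lemma~\ref{lem:frame}.
\end{proof}

\subsection{Lower bound}

The proof has two parts. We first show that, in a regular tree, every colouring rule of small radius can be made to give one colour to a node and all its neighbours. We then use the behaviour of an agent as its colour. A fast agent neglects some direction, and we place the other agent in that direction.

\subsubsection{A node coloured like all its neighbours}

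Let $\Gamma$ be the free group with generators $\gamma_1,\dots,\gamma_w$ and identity $\mathbf 1$. We view it as a $2w$-regular tree with directed edges $(x,x\gamma_i)$. Let $\Gamma_r(x)$ be the set of nodes within distance $r$ of $x$.

Consider assignments of values $\lambda:\Gamma\to\{1,\dots,n\}$. A \emph{node rule} of radius $r$ colours each node $x$ by a fixed function of the tuple $(\lambda(xy))_{y\in\Gamma_r(\mathbf 1)}$. It is \emph{flat} for $\lambda$ if $\mathbf 1$ and all its neighbours get the same colour. An \emph{edge rule} of radius $r$ colours each edge $(x,x\gamma_i)$ by a fixed function of $i$ and of $(\lambda(xy))_{y\in\Gamma_r(\mathbf 1)\cup\Gamma_r(\gamma_i)}$. It is \emph{flat} for $\lambda$ if, for every $i$, the edges $(\gamma_i^{-1},\mathbf 1)$ and $(\mathbf 1,\gamma_i)$ get the same colour.

The next proof is that of \cite{BHOS}, where the degree is a constant.

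\begin{lemma}\label{lem:flat}
Let $\rho\ge1$ and $c\ge2w+2$ be integers. There is an $n$ with $\log^*n\le\log^*c+4\rho+O(1)$ such that every node rule of radius $\rho$ with at most $c$ colours is flat for some $\lambda:\Gamma\to\{1,\dots,n\}$ that is injective on $\Gamma_{\rho+1}(\mathbf 1)$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let the values of $\lambda$ be independent and uniform. Put $c_0=c$, $c_{j+1}=2^{2wc_j}$ and $\bar c=c_{2\rho}$. For $0\le j\le2\rho$, a rule of \emph{level $j$} has at most $c_j$ colours. It is a node rule of radius $\rho-j/2$ if $j$ is even, and an edge rule of radius $\rho-(j+1)/2$ if $j$ is odd. Let $P_j$ be the least probability of being flat among the rules of level $j$. We claim that, for $j<2\rho$ and $0<f<1$,
\begin{equation}\label{eq:speed}
P_j\ge(P_{j+1}-2w\bar cf)\,f^{2w}.
\end{equation}

Let $j$ be even, and take a node rule of level $j$ and radius $r\ge1$. For an edge $(x,y)$, condition on the values in $\Gamma_{r-1}(x)\cup\Gamma_{r-1}(y)=\Gamma_r(x)\cap\Gamma_r(y)$. List the colours that $x$ gets with conditional probability at least $f$, and do the same for $y$. Colouring the edge by this ordered pair of sets is a rule of level $j+1$. The colour of an endpoint is missing from its set with probability at most $\bar cf$.

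So, with probability at least $P_{j+1}-2w\bar cf$, the edge rule is flat and the colour of $\mathbf 1$ is in the set of $\mathbf 1$ on each incident edge. This event is determined by the values in $\Gamma_r(\mathbf 1)$. Fix values for which it holds. By flatness, the colour of $\mathbf 1$ is also in the set of the other endpoint on each incident edge. The colours of the $2w$ neighbours now depend on disjoint sets of unfixed values, and each equals the colour of $\mathbf 1$ with probability at least $f$. This gives \eqref{eq:speed}.

Let $j$ be odd, and take an edge rule of level $j$ and radius $r\ge0$. Let $\Out_i(x)$ and $\In_i(x)$ be the sets of colours that the edges $(x,x\gamma_i)$ and $(x\gamma_i^{-1},x)$, respectively, get with probability at least $f$, given the values in $\Gamma_r(x)$. Colouring $x$ by the tuple of these $2w$ sets is a rule of level $j+1$.

With probability at least $P_{j+1}-2w\bar cf$, this node rule is flat and, for each $i$, the colour of $(\mathbf 1,\gamma_i)$ belongs to $\Out_i(\mathbf 1)\cap\In_i(\gamma_i)$. In that case $\Out_i(\mathbf 1)\cap\In_i(\mathbf 1)\ne\emptyset$ for all $i$. The latter event is determined by the values in $\Gamma_r(\mathbf 1)$. Fix values for which it holds. The colours of the $2w$ edges at $\mathbf 1$ are now independent, so the edge rule is flat with probability at least $f^{2w}$. This again gives \eqref{eq:speed}.

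If a node rule of radius 0 gives its colours with probabilities $p_1,p_2,\dots$, then it is flat with probability $\sum_ip_i^{2w+1}$. By convexity, $P_{2\rho}\ge\bar c^{\,-2w}$. Put $f_j=P_j/(4w\bar c)$. Taking $f=f_{j+1}$ in \eqref{eq:speed} gives $f_j\ge f_{j+1}^{2w+1}/2\ge f_{j+1}^{2w+2}$. Hence, for every $n$,
\[
P_0\ge1/q,\qquad\text{where }q=(4w\bar c)^{(2w+2)^{2\rho+1}}.
\]
Take $n=(2w+1)^{2\rho+2}q$. Since $|\Gamma_{\rho+1}(\mathbf 1)|\le(2w+1)^{\rho+1}$, two values in this set coincide with probability less than $1/q$. So the required $\lambda$ exists. Finally, $c_{j+1}\le2^{2^{c_j}}$ and $w,\rho\le\bar c$. Thus $\log^*n\le\log^*\bar c+O(1)\le\log^*c+4\rho+O(1)$.
\end{proof}

\subsubsection{From colouring rules to rendezvous}

Let $T_{w,D}$ be the tree obtained from $\Gamma$ by replacing each edge with a path of length $D$. At $x\in\Gamma$, port $2i-2$ leads towards $x\gamma_i$, and port $2i-1$ leads towards $x\gamma_i^{-1}$. At an inner node of the path from $x$ to $x\gamma_i$, port 0 leads towards $x\gamma_i$. Left multiplication by an element of $\Gamma$ other than $\mathbf 1$ induces an automorphism of $T_{w,D}$ that preserves ports and fixes no node. If the homes are neighbours in $\Gamma$, then they are at distance $D$ and $e(D)=2wD$.

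An agent with $wD\rho$ moves can reach distance $w\rho$ in $\Gamma$, so its behaviour is not a rule of radius $\rho$. We make it one by letting all distant labels be functions of the label of its home.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\kappa$ with the following property. For all integers $w,D\ge1$ and $L\ge2$, and every deterministic algorithm, there are a labeling of $T_{w,D}$ and two homes at distance $D$, with labels at most $L$ and with $e(D)=2wD$, such that agents starting simultaneously need at least
\[
\tfrac1{10}\,e(D)\,\bigl(\log^*L-\log^*e(D)-\kappa\bigr)
\]
rounds to meet. This holds even if the algorithm depends on $w$, $D$ and $L$.
\end{theorem}

\begin{proof}
Say that $x\in\Gamma$ \emph{owns} itself and the inner nodes of the paths from $x$ to $x\gamma_1,\dots,x\gamma_w$. Number these nodes by integers from $\{1,\dots,wD\}$, in the same way for all $x$. An injective map $\mu$ from $\Gamma$ to the positive integers then induces a labeling of $T_{w,D}$: node number $j$ owned by $x$ gets the label $wD(\mu(x)-1)+j$.

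Fix $\rho\ge1$, and take $n$ from Lemma~\ref{lem:flat} for $c=(2w+2)^{wD\rho}$. Fix an injection $\iota$ from $\Gamma$ to the positive integers. For $\lambda:\Gamma\to\{1,\dots,n\}$ and $x\in\Gamma$, define
\[
\lambda_x(y)=\begin{cases}\lambda(y)&\text{if }y\in\Gamma_\rho(x),\\ n\,\iota(x^{-1}y)+\lambda(x)&\text{otherwise.}\end{cases}
\]
If $\lambda$ is injective on $\Gamma_\rho(x)$, then $\lambda_x$ is injective. In this case, colour $x$ by the sequence of the first $wD\rho-1$ actions of a lone agent that starts at $x$ in the labeling induced by $\lambda_x$. Here an action is a port number or ``stay''. Otherwise, colour $x$ by the sequence consisting only of ``stay''. This is a node rule of radius $\rho$ with at most $c$ colours. By Lemma~\ref{lem:flat}, there is a $\lambda$, injective on $\Gamma_{\rho+1}(\mathbf 1)$, for which $\mathbf 1$ and all its neighbours in $\Gamma$ get the same sequence. Let $S$ be the walk from $\mathbf 1$ defined by this sequence.

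Deleting $\mathbf 1$ splits $T_{w,D}$ into $2w$ branches. Call a branch \emph{deep} if $S$ reaches distance $\rho D$ from $\mathbf 1$ in it. Fewer than $w$ branches are deep. So there is a generator $\gamma$ such that neither the branch of $\gamma$ nor the branch of $\gamma^{-1}$ is deep. Put $u=\mathbf 1$ and $v=\gamma$. Deleting the edge $(u,v)$ splits $\Gamma$ into parts $U\ni u$ and $V\ni v$. Let $\mu$ agree with $\lambda_u$ on $U$, and with $\lambda_v$ on $V$.

The map $\mu$ is injective. Indeed, its values up to $n$ are values of $\lambda$ at distinct nodes of $\Gamma_{\rho+1}(\mathbf 1)$. A larger value $n\,\iota(x^{-1}y)+\lambda(x)$, where $x\in\{u,v\}$, determines both $\lambda(x)$ and $x^{-1}y$. Since $\lambda(u)\ne\lambda(v)$, it determines $y$.

We claim that $\mu$ and $\lambda_u$ induce the same label at every node of $S$. Let $y$ be the owner of such a node. If $y\in U$, the claim holds by definition. If $y\in V$, the node lies in the branch of $\gamma$, which is not deep. So $y\in\Gamma_\rho(u)$. As $y$ is closer to $v$ than to $u$, also $y\in\Gamma_\rho(v)$. Hence $\mu(y)=\lambda(y)=\lambda_u(y)$. In the same way, $\mu$ and $\lambda_v$ induce the same label at every node of the translated walk $\gamma S$, because the branch of $\gamma^{-1}$ is not deep.

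It follows by induction on the round that, in the labeling induced by $\mu$, agents starting simultaneously at $u$ and $v$ follow $S$ and $\gamma S$. Their positions differ by an automorphism without fixed nodes. So they need at least $wD\rho=e(D)\rho/2$ rounds to meet.

The labels of the homes are at most $nwD$. We have $\log^*c\le\log^*e(D)+\rho+O(1)$, and hence $\log^*(nwD)<\log^*e(D)+5\rho+\kappa'$ for an absolute integer constant $\kappa'$. Choose $\rho=\lfloor(\log^*L-\log^*e(D)-\kappa')/5\rfloor$ and $\kappa=\kappa'+4$. If $\rho\ge1$, then $nwD\le L$ and the bound follows. Otherwise the bound is trivial.
\end{proof}

\section{Almost linear time in a slightly larger ball}\label{sec:eps}

The quadratic term in Theorem~\ref{thm:ball} comes from announcing a long record. If the map extends beyond the other home by a constant fraction of its radius $R$, then one application of thinning leaves only $O(M/R)$ candidates. The agent can then afford to treat each candidate separately, and announces only $O(\log M)$ bits.

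\subsection{Algorithm description}

Fix a constant $0<\varepsilon\le1$. By decreasing it, we may assume that it is rational. We describe the core procedure $\Peps$ for the agent with home $u$. Let $R$ be the radius of its $M$-map, and let $s=\lfloor\varepsilon R/40\rfloor$.

\medskip\noindent\textbf{Step 1: Thinning.} If $s=0$, let the candidates be all small nodes $x\ne u$ of the map, put $K=M$, and announce $R$.

If $s\ge1$, let $A$ be the set of all small nodes $x$ such that $G_x(20s)$ lies in the map. Note that $u\in A$. Apply Proposition~\ref{prop:thin}, and choose a seed $\pi$ as in its part (b). Let the candidates be the nodes $x\in A\setminus\{u\}$ with $o_{s,\pi}(x)=o_{s,\pi}(u)$. Put $K=\min\{M,\lfloor36M/s\rfloor\}$, and announce $R$, the index of $\pi$, and $o_{s,\pi}(u)$.

\medskip\noindent\textbf{Step 2: Colouring.} For two nodes $x<y$, take the shortest path from $x$ to $y$ with the lexicographically least sequence of labels. Call its word the \emph{key} of $\{x,y\}$. Let $X_u$ be the set of keys of the pairs $\{u,x\}$, where $x$ is a candidate. Compute $c_g(u)$ for every $g\in X_u$. Choose a tuple $(h_1,\dots,h_J)$ that separates $X_u$ from the list of Lemma~\ref{lem:lists}(b), and announce its index.

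\medskip\noindent\textbf{Step 3: Search.} For each triple $(j,b,c)\in\{1,\dots,J\}\times\{1,\dots,2K\}\times\{0,1,2\}$, in lexicographic order, execute a block of size $2R$. It is a searching block if exactly one $g\in X_u$ satisfies $h_j(g)=b$, and this $g$ satisfies $c_g(u)=c$. In that case, visit every candidate $x$ such that $\{u,x\}$ has key $g$. All other blocks are waiting blocks.

\subsection{Algorithm analysis}

\begin{theorem}\label{thm:eps}
For every constant $0<\varepsilon\le1$, there is a deterministic algorithm that solves rendezvous in every labeled graph, with no initial knowledge and for any delay, in time $O(m(\log^*\ell+\log m))$, where $m=e(\lfloor(1+\varepsilon)D\rfloor)$.
\end{theorem}

\begin{proof}
We first check that the procedure is well defined. There are at most $K$ candidates. All shortest paths from $u$ to a candidate lie in the map, and their nodes have degree at most $M$. So the agent knows the keys, and $X_u\subseteq\W$. A candidate with key $g$ is a neighbour of $u$ in $H_g$. Hence there are at most two of them, and a closed walk of length at most $4R$ visits both.

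In both cases of Step 1 we have $KR=O(M/\varepsilon)=O(M)$. Thinning takes $O(Mk)$ rounds, colouring takes $O(KRk)$ rounds, and the announcements take $O(M\log M)$ rounds. Step 3 takes $O(JKR)$ rounds. So we can take $\Phi(M,k)=\Theta(M(k+\log M))$.

By Lemma~\ref{lem:frame}, it remains to show that $\Peps$ succeeds from $\max\{2,m\}$. Let $M\ge m$. We may assume that all announcements agree. So the agents have the same $R$, $s$, $K$ and tuple. If $s\ge1$, they also have the same seed and the same offset.

We claim that $v$ is a candidate of the agent at $u$. This is clear if $s=0$. If $s\ge1$, it suffices to show that $G_v(20s)$ lies in the map of $u$. This is clear if the map is all of $G$. Otherwise $R\ge\lfloor(1+\varepsilon)D\rfloor$, so $D<(R+1)/(1+\varepsilon)$ and
\[
R-D>\frac{\varepsilon R-1}{1+\varepsilon}\ge\frac{40s-1}{2}.
\]
Hence $D+20s\le R$, which proves the claim. By symmetry, $u$ is a candidate of the agent at $v$.

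Thus the key $g$ of $\{u,v\}$ belongs to both $X_u$ and $X_v$. The homes are adjacent in $H_g$, so $c_g(u)\ne c_g(v)$. Choose $j$ such that no other word of $X_u$ has the value $h_j(g)$ under $h_j$, and consider the block $(j,h_j(g),c_g(u))$. In this block the agent with home $u$ visits $v$. The other agent waits: either $g$ is not the only word of $X_v$ with this value, or it is the only one and its colour at $v$ is not $c_g(u)$. Since $R\ge D$, the agents meet by Fact~\ref{fact:block}.
\end{proof}

\section{The Thinning Algorithm}\label{sec:thin}

In this section we define the offsets and prove Proposition~\ref{prop:thin}. Fix $M,k,s$ and a graph $G$ with more than $20s$ nodes. We cover the nodes by long walks, called tracks. Each node selects a nearby landmark on one track, and its offset is the position of this landmark relative to the node. If there are few landmarks, then few nodes share an offset.

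\subsection{Algorithm description}

\noindent\textbf{Tracks.} Order the edges of $G$ by their larger endpoints, breaking ties by the smaller ones. Each edge has finitely many predecessors. Obtain $F$ from $G$ by deleting every edge that comes last, in this order, on some cycle of $G$ of length at most $20s$. Then $F$ has no such cycle. It is connected, because induction along the order shows that the endpoints of every edge of $G$ are joined by a path in $F$.

An \emph{arc} is an edge of $F$ with a direction. The \emph{successor} $\sigma(x,y)$ of an arc $(x,y)$ is the arc $(y,z)$ such that $yz$ follows $yx$ among the edges of $F$ at $y$, in the cyclic order of ports. If $y$ has only one edge in $F$, then $z=x$. The map $\sigma$ is a permutation of the arcs, and its orbits are the \emph{tracks}.

\begin{lemma}\label{lem:track}
Every track has more than $20s$ arcs.
\end{lemma}

\begin{proof}
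A track with at most $20s$ arcs is a closed walk whose edges contain no cycle, so they form a tree. The track therefore uses each of its edges in both directions. If it contains $(x,y)$, then it contains the successor $(y,z)$, and hence $(z,y)$. Repeating this, we see that it uses all edges of $F$ at $y$. As $F$ is connected, the tree is all of $F$. So $G$ has at most $10s+1$ nodes, a contradiction.
\end{proof}

Let $x$ be a small node with $|G_x(20s)|\le M$. This implies $M\ge20s$. Let $d_0$ be the arc that leaves $x$ by the smallest port, and put $d_i=\sigma^i(d_0)$ for all integers $i$. Let $x_i$ be the tail of $d_i$, and let $a_i$ be its letter.

Every edge of a cycle of length at most $20s$ through $x_i$ has an endpoint at distance less than $10s$ from $x_i$. Hence the ball $G_x(20s)$ determines the edges of $F$ at $x_i$ for all $|i|\le10s$, and these nodes have degree at most $M$. The \emph{name} of an arc $d$ is the word of the walk $\sigma^{-9s}(d),\dots,\sigma^{9s}(d)$. It follows that the names of $d_0,\dots,d_{s-1}$ belong to $\W$ and are determined by $G_x(20s)$.

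A word has \emph{period} $p\ge1$ if any two of its letters that are $p$ positions apart are equal. Call $x$ \emph{periodic} if the word $a_{-8s}\cdots a_{8s}$ has a period at most $s$, and \emph{aperiodic} otherwise.

\medskip\noindent\textbf{Offset of an aperiodic node.} The names of $d_0,\dots,d_{s-1}$ are distinct, since equal names of $d_i$ and $d_j$ would give the period $|i-j|$. We define $o_{s,\pi}(x)$ as the index $i\in\{0,\dots,s-1\}$ for which the name of $d_i$ comes first in the order $\pi$.

\medskip\noindent\textbf{Offset of a periodic node.} Let $p\le s$ be the least period of $a_{-8s}\cdots a_{8s}$. By minimality, the words $a_i\cdots a_{i+p-1}$ with $0\le i<p$ are distinct. Among those for which $x_i$ is small, let $g$ be the lexicographically least, and let $i$ be its starting index. There is such a word, because $x_0=x$ is small.

Put $y_j=x_{i+jp}$ whenever $|i+jp|\le8s$. These nodes are small, because this is recorded in the letter $a_{i+jp}=a_i$. Consecutive ones satisfy $y_{j+1}=y_jg$. They are also distinct: the arc $d_{i+jp}$ is determined by $y_j$ and the first letter of $g$, and these arcs are distinct by Lemma~\ref{lem:track}. So the nodes $y_j$ form a path in $H_g$.

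Let $t$ be the least power of two with $tp\ge s$. Then $tp<2s$. Since $H_g$ has maximum degree at most 2, there is a $j$ with $|j|<2t$ and $y_j\in Z_{g,t}$. Take the least such $j$, and define $o_{s,\pi}(x)=i+jp$. This integer has absolute value less than $4s$, and does not depend on $\pi$.

\medskip
In both cases, the \emph{landmark} of $x$ is the arc $d_o$, where $o=o_{s,\pi}(x)$.

\subsection{Algorithm analysis}

Let $A$ and $E$ be as in Proposition~\ref{prop:thin}. All arcs considered below lie in the union of the balls $G_x(20s)$, $x\in A$, so there are at most $2E$ of them.

\begin{lemma}\label{lem:aper}
For some seed, the aperiodic nodes of $A$ have at most $16E/s$ distinct landmarks.
\end{lemma}

\begin{proof}
For an arc $d$, consider the two sequences of $\lceil s/2\rceil$ consecutive arcs that begin or end with $d$. If $d$ is the landmark of an aperiodic node, then one of these sequences lies among the arcs $d_0,\dots,d_{s-1}$ of that node. The names in this sequence are then distinct words of $\W$, and the name of $d$ is the first of them. By Lemma~\ref{lem:lists}(a), this happens for each sequence under at most a $4/s$ fraction of the seeds. So the average number of landmarks is at most $2E\cdot8/s$.
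\end{proof}

Call two periodic nodes \emph{close} if their arcs $d_0$ differ by a power $\sigma^h$ with $|h|<s$. In particular, a periodic node is close to itself.

\begin{lemma}\label{lem:per}
Let $x\in A$ be periodic. The periodic nodes of $A$ close to $x$ have at most 10 distinct landmarks. An agent at $x$ that knows the map can compute all their offsets, and return to $x$, in $O(sk)$ rounds.
\end{lemma}

\begin{proof}
We use the notation $p,g,i,t,y_j,d_j$ for $x$. Let $x'$ be close to $x$, with least period $p'$. The words of length $16s+1$ centred at $x$ and $x'$ overlap in more than $15s$ letters. The theorem of Fine and Wilf \cite{FW} says that a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. So the overlap has this period. It contains a full period of each of the two words, so both words have period $\gcd(p,p')$. By minimality, $p=p'$.

The two words are therefore parts of one word with period $p$. Hence $x'$ selects the same $g$ and $t$ as $x$. Its selected occurrence of $g$ starts at a position congruent to $i$ modulo $p$, when positions are counted from $x$. Thus the offset of $x'$ is determined by which nodes $y_j$ with $|i+jp|<5s$ belong to $Z_{g,t}$, and its landmark is the arc $d_{i+jp}$ of one such member. Two members of $Z_{g,t}$ on the path have indices at least $t$ apart, so their positions are at least $s$ apart. This leaves at most 10 landmarks.

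By Proposition~\ref{prop:local}(b), the membership of all these nodes is determined by the neighbourhood of radius $O(tk)$ of $y_0$ in $H_g$. By Fact~\ref{fact:word}, the agent learns it in $O(tkp)=O(sk)$ rounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
The map has radius at least $20s$, so $G$ has more than $20s$ nodes and the offsets are defined. From the map alone, the agent can tell which nodes of $A$ are periodic and which of them are close. It can also compute the offsets of the aperiodic nodes for all seeds.

Let $A'$ be a maximal set of periodic nodes of $A$ in which no two distinct nodes are close. The sets $\{d_0,\dots,d_{s-1}\}$ of the nodes of $A'$ are disjoint, and each has $s$ arcs. Hence $|A'|\le\min\{2E/s,|A|\}$. Every periodic node of $A$ is close to a node of $A'$. The agent makes a tour of the map and applies Lemma~\ref{lem:per} once at each node of $A'$. This takes $O(M+|A'|sk)$ rounds, which proves (a).

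For the seed of Lemma~\ref{lem:aper}, the nodes of $A$ have at most $16E/s+10|A'|\le36E/s$ distinct landmarks. A node with landmark $d$ and offset $o$ is the tail of $\sigma^{-o}(d)$. So nodes with the same offset have distinct landmarks, which proves (b).
\end{proof}

\section{Conclusion}\label{sec:concl}

We showed that the worst-case time of deterministic rendezvous in labeled trees and graphs is $\Theta(e(D)\log^*\ell)$, up to an additive term independent of the labels. In terms of a slightly larger ball, with $m$ edges, time $O(m\log^*\ell+m\log m)$ is enough.

The additive terms remain open. Can the agents always meet in time $e(D)\log^*\ell$ multiplied by a factor polylogarithmic in $e(D)$? Can the term $m\log m$ be removed, as it can on the line? Our lower bound concerns the worst graph with given $D$ and $e(D)$. It would also be interesting to find the optimal factor of $\log^*\ell$ in particular graphs, such as the square grid.

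\end{document}
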